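\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{A short proof of uniqueness in the anisotropic Calder\'on problem on $3$-dimensional conformally St\"ackel manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a conformally St\"ackel manifold, the Laplace equation separates into ordinary differential equations coupled through their spectral parameters. A theorem of Daud\'e, Kamran and Nicoleau asserts that, on a compact domain of a three-dimensional toric cylinder, such a metric is determined by its Dirichlet-to-Neumann map up to a diffeomorphism fixing the boundary. We give a short proof, valid for every smooth domain. Separated solutions are carried from one metric to the other by unique continuation, so the metrics need not be glued. The multi-parameter complex angular momentum method is replaced by an oscillation count and Bernstein's inequality for polynomials, followed by the local Borg--Marchenko theorem.
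\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The anisotropic Calder\'on problem}

In its geometric form, the problem of Calder\'on \cite{Cal} asks whether the Dirichlet-to-Neumann (DN) map of a compact Riemannian manifold determines the metric, up to a diffeomorphism fixing the boundary. In dimension at least three, Lee and Uhlmann \cite{LeU} showed that it determines the Taylor series of the metric at the boundary. This led to uniqueness for real-analytic metrics \cite{LeU,LU}. For smooth metrics, the results long concerned mainly the recovery of a conformal factor in the presence of a limiting Carleman weight \cite{DKSU}. The problem for planar conductivities was settled by Sylvester \cite{Sy} and Nachman \cite{Na}.

Daud\'e, Kamran and Nicoleau \cite{DKN} studied conformally St\"ackel metrics, building on work of Gobin \cite{Go}. They glue the two metrics so as to work on a whole cylinder, and find that two Weyl--Titchmarsh functions agree on a joint spectrum in $\R^2$. They then extend this equality to $\C^2$. The extension uses global estimates for entire functions of two variables, Berndtsson's uniqueness theorem \cite{Ber}, and Colin de Verdi\`ere's asymptotics for joint spectra \cite{CdV}.

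Uniqueness for all smooth metrics was recently proved by OpenAI \cite{OAI}, and the proof was simplified and extended by C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite{CFKU}. These results contain the theorem of \cite{DKN}. They rest on the continuation of a mixed Green kernel in the product manifold and on delicate uniform estimates near the diagonal. We use neither the results nor the method. Our purpose is to show that much less is needed in the conformally St\"ackel case.

\subsection{The model of conformally St\"ackel manifolds}

Let $\Omega=[0,A]\times\T^2$, with coordinates $(x^1,x^2,x^3)$. All data are smooth and real. Let $S=(s_{ij}(x^i))$ be an invertible $3\times3$ matrix whose $i$-th row depends only on $x^i$, and let $\sigma_i$ be the cofactor of $s_{i1}$. The Riemannian metrics considered in \cite{DKN} are
$$
 G=\sum_{i=1}^3H_i^2(dx^i)^2,\qquad H_i^2=\frac{c^4\det S}{\sigma_i},
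$$
where $c>0$ satisfies the equation (\ref{Rob}) below. After exchanging the last two columns of $S$ if necessary, the $\sigma_i$ are positive. In terms of the plane vectors $a_i(x^i)=(s_{i2},s_{i3})$, we have
\begin{equation}\label{sigma}
 \sigma_1=\det(a_2,a_3),\quad \sigma_2=\det(a_3,a_1),\quad \sigma_3=\det(a_1,a_2),\qquad \sum_i\sigma_ia_i=0 .
\end{equation}
In particular $\partial_i\sigma_i=0$. We replace $c$ by the function $\rho>0$ defined by
\begin{equation}\label{rho}
 H_i^2=\rho^4\,\frac{\sigma_1\sigma_2\sigma_3}{\sigma_i}.
\end{equation}
The metric is \emph{conformally St\"ackel} if there are functions $\phi_i(x^i)$ such that
\begin{equation}\label{Rob}
 P\rho=0,\qquad\text{where}\quad P=\sum_i\sigma_iD_i,\quad D_i=\partial_i^2+\phi_i .
\end{equation}
This is the generalized Robertson condition of \cite{CR,DKN}.\footnote{In the notation of \cite{DKN}, $R=1/\rho$ and $\Gamma_i=-2\partial_i\log\rho$, so that $\frac14(2\partial_i\Gamma_i-\Gamma_i^2)=-\partial_i^2\rho/\rho$. In the equivalent equation for $c$ displayed there, $h_i^2$ should be read as $h_i^{-2}$.} Since $\sqrt{\det G}\,H_i^{-2}=\rho^2\sigma_i$, it gives
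\begin{equation}\label{Lap}
 \sqrt{\det G}\;\Delta_G(u/\rho)=\sum_i\sigma_i(\rho\,\partial_i^2u-u\,\partial_i^2\rho)=\rho\,Pu .
\end{equation}

\subsection{The result}

Let $M\subset\Omega$ be a compact connected three-dimensional submanifold with smooth boundary. The case $M=\Omega$ is allowed. The DN map $\Lambda_G$ sends the boundary value of a $G$-harmonic function on $M$ to its outward normal derivative.

\begin{thm}\label{Main}
Let $G$ and $\tilde G$ be conformally St\"ackel metrics on $\Omega$ whose DN maps on $M$ are equal. Then $\tilde G=\varphi^*G$ on $M$ for some diffeomorphism $\varphi$ of $M$ equal to the identity on $\partial M$.
\end{thm}

This is the main theorem of \cite{DKN}. Three comments situate our proof.

\begin{itemize}
\item[\textbf{1.}] We keep from \cite{Go,DKN} the separation of variables and its invariances, the idea of complexifying the separation constants in a Weyl--Titchmarsh function, and the use of (\ref{Rob}) to recover the conformal factor last. The facts that we need about these are proved below.

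\item[\textbf{2.}] The gluing in \cite[Section 3.1]{DKN} requires $G$ and $\tilde G$ to agree on $\partial M$ as tensors in the St\"ackel coordinates. Remark \ref{Example} shows that this can fail, even after changes of the individual variables. Section \ref{Bdry} therefore includes configurations which that reduction does not cover.

\item[\textbf{3.}] Besides textbook facts, including unique continuation for second order elliptic equations, we quote three results: boundary determination (Theorem \ref{LeeU}), uniqueness for planar conductivities (Theorem \ref{Plane}) and the local Borg--Marchenko theorem (Theorem \ref{BM}). The planar result serves only in the degenerate product case to which Remark \ref{Example} belongs.
\end{itemize}

The proof has four steps.

\medskip\noindent\textit{Step 1. Boundary determination.} We find a small box on which the two metrics have the same angular data, and on which separated solutions correspond to separated solutions. The only exception is the product case, which is two-dimensional.

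\medskip\noindent\textit{Step 2. From the box to $M$.} Unique continuation and a Wronskian identity spread this information over $M$.

\medskip\noindent\textit{Step 3. The radial equation.} The Weyl--Titchmarsh functions now agree on the joint spectrum, which forms a fine net at large scales. They are therefore exponentially close, and this determines the radial equation.

\medskip\noindent\textit{Step 4. The conformal factor.} The maximum principle finishes the proof.

\section{Separation of variables on conformally St\"ackel manifolds}

\subsection{Invariances and separated solutions}

The data $(a_i,\phi_i,\rho)$ describing a metric can be changed in three ways, as one checks from (\ref{sigma})--(\ref{Rob}).

\begin{itemize}
\item[(I1)] Replace every $a_i$ by $Ba_i$ and $\rho$ by $\rho/\sqrt{\det B}$, where $B$ is a constant matrix with $\det B>0$. This multiplies $P$ by a constant.
\item[(I2)] Replace every $\phi_i$ by $\phi_i+b\cdot a_i$, where $b\in\R^2$. This leaves $P$ unchanged.
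\item[(I3)] Substitute $x^i=\chi(y)$, with $\chi'>0$, in one variable. Then $a_i$, $\phi_i$, $\rho$ become
$$
 \chi'^2\,a_i\circ\chi,\qquad \chi'^2\,\phi_i\circ\chi-\chi'^{1/2}(\chi'^{-1/2})'',\qquad \chi'^{-1/2}\rho\circ\chi ,
$$
and solutions transform like $\rho$. This is the Liouville transformation.
\end{itemize}

For $\lambda\in\R^2$, consider the equations
\begin{equation}\label{ODE}
 D_1U=(\lambda\cdot a_1)U,\qquad D_2V=(\lambda\cdot a_2)V,\qquad D_3W=(\lambda\cdot a_3)W .
\end{equation}
By (\ref{sigma}) they imply $P(UVW)=0$. We call the first equation radial and the other two angular. The \emph{joint spectrum} $J$ is the set of $\lambda$ for which both angular equations have nonzero periodic solutions $V,W$. For such solutions we write $Y=V(x^2)W(x^3)$ and call $U(x^1)Y$ a \emph{separated solution}. Each $Y$ is nonzero on a dense open set. The products $Y$ belonging to $\lambda$ span a space $\mathcal Y_\lambda$ of dimension at most four.

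\subsection{The joint spectrum}

Since $\sigma_1\neq0$, the equations $a_2\cdot\K=D_2$ and $a_3\cdot\K=D_3$ define a pair $\K=(K_1,K_2)$ of differential operators on $\T^2$. Its joint eigenspaces are the $\mathcal Y_\lambda$, and
\begin{equation}\label{PK}
 P=\sigma_1(D_1-a_1\cdot\K).
\end{equation}
The first lemma is standard; compare \cite{Go,Vo}.

\begin{lemma}\label{Basis}
(i) The space $L^2(\T^2,\sigma_1dx^2dx^3)$ is the orthogonal sum of the $\mathcal Y_\lambda$, and the products $Y$ have no common zero.

(ii) For each $C$, only finitely many $\lambda\in J$ satisfy $\min_{x^1}\lambda\cdot a_1\le C$.

(iii) For $\lambda\in J$, a nonzero radial solution has at most one zero.
\end{lemma}

\begin{proof}
By Cramer's rule, $\sigma_1K_\alpha$ has the form $f(x^3)D_2+g(x^2)D_3$, so $K_\alpha$ is symmetric. Since $D_2$ commutes with $a_3$ and $D_3$ with $a_2$,
$$
 0=[D_2,D_3]=\sum_{\alpha,\beta}a_2^\alpha a_3^\beta\,[K_\alpha,K_\beta]=\sigma_1[K_1,K_2].
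$$
For fixed $x^1$, the operator $a_1\cdot\K=-(\sigma_2D_2+\sigma_3D_3)/\sigma_1$ is elliptic. Diagonalizing $\K$ on its eigenspaces gives the decomposition. Expansions of smooth functions converge uniformly, so there is no common zero.

For normalized $Y\in\mathcal Y_\lambda$, we have $\lambda\cdot a_1=\int(\sigma_2|\partial_2Y|^2+\sigma_3|\partial_3Y|^2)+O(1)$, uniformly in $x^1$ and $\lambda$. Thus (ii) follows from Rellich's theorem. For (iii), apply the maximum principle to the harmonic function $UY/\rho$ between two zeros of $U$.
\end{proof}

The second lemma is a quantitative form of Klein's oscillation theorem. Topological proofs of such theorems are classical, see \cite{Vo}.

\begin{lemma}\label{Net}
There are a vector $\omega$ with $\omega\cdot a_2<0$ and $\omega\cdot a_3<0$ everywhere, and a constant $C$, such that
\begin{equation}\label{net}
 \operatorname{dist}(\tau^2\xi,J)\le C\tau
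\end{equation}
for all $\xi$ in a neighbourhood of $\omega$ and all $\tau\ge C$. Moreover, the zeros of the periodic solutions $V$, $\lambda\in J$, are dense in the circle, and so are those of the $W$.
\end{lemma}

\begin{proof}
If $\bar a_j$ is a convex combination of values of $a_j$, then $\det(\bar a_2,\bar a_3)>0$. Hence the convex hull of all values of $a_2$ and $a_3$ misses the origin, and a separating line provides $\omega$. For $\xi$ near $\omega$ and $j=2,3$, put $I_j(\xi)=\frac1\pi\int\sqrt{-\xi\cdot a_j}\,dx^j$. These are local coordinates, because
$$
 \det(\nabla I_2,\nabla I_3)=\frac1{4\pi^2}\iint\frac{\sigma_1\,dx^2dx^3}{\sqrt{(\xi\cdot a_2)(\xi\cdot a_3)}}>0 .
$$
The Liouville transformation with $dy=\sqrt{-\xi\cdot a_j}\,dx^j$ turns the quadratic form of $-D_j+\tau^2\xi\cdot a_j$ into that of $-\partial_y^2-\tau^2+O(1)$ on a circle of length $\pi I_j(\xi)$. By comparison with constant potentials, the number of negative eigenvalues differs from $\tau I_j(\xi)$ by at most a constant $C_0$.

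Given $\xi_0$ near $\omega$, let $N_j=\lfloor\tau I_j(\xi_0)\rfloor$, and consider the curvilinear square
$$
 \{\xi:\ |\tau I_j(\xi)-N_j|\le C_0+1,\ j=2,3\}.
$$
It contains $\xi_0$ and has diameter $O(1/\tau)$. The $N_j$-th eigenvalue of $-D_j+\tau^2\xi\cdot a_j$ is continuous in $\xi$. It is negative on the side where $I_j$ is largest and nonnegative on the opposite side. By the Poincar\'e--Miranda theorem, the two eigenvalues vanish at a common point $\xi$ of the square. Then $\tau^2\xi\in J$, which proves (\ref{net}). By Sturm comparison, consecutive zeros of the corresponding $V$ and $W$ are $O(1/\tau)$ apart.
\end{proof}

\section{The Calder\'on inverse problem}

From now on $\Lambda_G=\Lambda_{\tilde G}$, and a tilde marks the objects attached to $\tilde G$. If $Pu=0$ on $M$, its \emph{transfer} $\tilde u$ is the solution of $\tilde P\tilde u=0$ with $\tilde u/\tilde\rho=u/\rho$ on $\partial M$. By (\ref{Lap}), the transfer is a linear bijection, and the harmonic functions $u/\rho$ and $\tilde u/\tilde\rho$ have the same Cauchy data.

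We are free to apply (I1) and (I2) to either metric and (I3) to both at once. We may also pull back either metric by a change of $x^1$ fixing $\partial M$. We say that the metrics are \emph{matched} if, after such operations, there is an open coordinate box in $M$ on which
\begin{equation}\label{match}
 \begin{gathered}
 \tilde a_j=a_j,\quad \tilde\phi_j=\phi_j\qquad(j=2,3),\\
 \text{the transfer of each separated solution $UY$ has the form $\tilde U(x^1)Y$.}
 \end{gathered}
\end{equation}
By (\ref{PK}), $\tilde U$ then solves the radial equation of $\tilde G$ with the same $\lambda$.

\subsection{Boundary determination}\label{Bdry}

We call a tensor \emph{flat} on a set if it vanishes there with all its derivatives.

\begin{thm}[Lee--Uhlmann \cite{LeU}]\label{LeeU}
Suppose that two smooth metrics $G,\tilde G$ on a compact manifold $M$ of dimension at least three have the same DN map. Let $\Phi$ be the diffeomorphism between collars of $\partial M$ which identifies their boundary normal coordinates. Then $\tilde G-\Phi^*G$ is flat on $\partial M$.
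\end{thm}

In particular, the induced metrics, the second fundamental forms and the scalar curvatures of $G$ and $\tilde G$ agree on $\partial M$. The theorem holds whether Neumann data are regarded as functions or as densities, so the two conventions are equivalent here.

Let $n=(n_1,n_2,n_3)$ be the Euclidean unit conormal of $\partial M$. We consider in turn boundaries on which three, one, or two of its components can be nonzero together.

\subsubsection*{Oblique boundary points}

\begin{lemma}\label{Oblique}
Let $\Gamma\subset\partial M$ be open and nonempty. The metrics are matched in each of the following cases:

(i) $n_1n_2n_3\ne0$ on $\Gamma$;

(ii) two of the $n_i$ are nonzero on $\Gamma$, and $\tilde G$ is conformal to $G$ near $\Gamma$.
\end{lemma}

\begin{proof}
Take $\Gamma$ small and connected, with a defining function $r$ such that $dr=n$ on $\Gamma$. We first show that $\tilde G-G$ is flat on $\Gamma$. Suppose that $\Phi(x)=x+r^jX(x)$ with $X$ smooth, as is true for $j=1$. Then
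$$
 \tilde G-G=r^{j-1}(n\otimes\xi+\xi\otimes n)+O(r^j),
$$
where $\xi=X^\flat+\frac12|X|_G^2\,n$ if $j=1$, and $\xi=jX^\flat$ if $j\ge2$. The left side is diagonal. In case (i) this gives $\xi_i/n_i+\xi_l/n_l=0$ for all $i\ne l$, so $\xi=0$. In case (ii), the tensor $n\otimes\xi+\xi\otimes n$ is a multiple of $G$ of rank at most two, so again $\xi=0$. It follows that $X=0$ on $\Gamma$. For $j=1$, the reason is that $d\Phi$ is an isometry fixing the tangent plane and preserving its sides. By induction, $\Phi(x)-x$ is flat on $\Gamma$, and so is $\tilde G-G$.

Next, let $f_i(x^i)$ be functions such that $\sum\sigma_if_i$ is flat on $\Gamma$. We claim that $f_i=b\cdot a_i$ near $\Gamma$ for a constant vector $b$. Define $b_i(x)\in\R^2$ by the two equations $b_i\cdot a_l=f_l$, $l\ne i$. By (\ref{sigma}), the equation with $l=i$ holds up to a flat error, so the differences $b_i-b_l$ are flat. Since $\partial_ib_i=0$, all first derivatives of the $b_i$ vanish on $\Gamma$. Thus the $b_i$ equal one constant $b$ on $\Gamma$. Each $x^i$ is a submersion on $\Gamma$, and the claim follows.

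Since $\sum\tilde H_i^{-2}\tilde a_i=0$, the claim applies to the components of the $\tilde a_i$. By (I1) we may assume $\tilde a_i=a_i$ near $\Gamma$. Then $\tilde\rho-\rho$ is flat by (\ref{rho}), and $\sum\sigma_i(\tilde\phi_i-\phi_i)$ is flat by (\ref{Rob}). By the claim and (I2), we may assume $\tilde\phi_i=\phi_i$ near $\Gamma$. Now $u$ and $\tilde u$ solve the same equation near $\Gamma$, with the same Cauchy data on $\Gamma$. By unique continuation they agree in a fixed neighbourhood of $\Gamma$ in $M$.
\end{proof}

\subsubsection*{Slabs}

\begin{lemma}\label{Slab}
If $M=[t_0,t_1]\times\T^2$, the metrics are matched.
\end{lemma}

\begin{proof}
We may take $\Omega=M$. At each end, equality of the induced metrics reads $\tilde\rho^4\tilde\sigma_1\tilde\sigma_j=\rho^4\sigma_1\sigma_j$ for $j=2,3$. Hence $\tilde\sigma_2/\sigma_2=\tilde\sigma_3/\sigma_3$ there, and this ratio depends on neither $x^2$ nor $x^3$. Pull back the metrics by diffeomorphisms of $[t_0,t_1]$ with suitable $2$-jets at the endpoints. By (I3), we can arrange that the ratio is $1$ at both ends, and that $\partial_1\sigma_2=\partial_1\tilde\sigma_2=0$ at one point $p$ of $\{x^1=t_0\}$.

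Put $k(x^2,x^3)=(\sigma_1/\tilde\sigma_1)^{1/4}$. At both ends, $\tilde\rho=k\rho$ and $\tilde H_1=k^2H_1$. Equality of the second fundamental forms at $t_0$ gives
\begin{equation}\label{II}
 \partial_1\log\tilde\sigma_j-k^2\partial_1\log\sigma_j=-4\,(\partial_1\log\tilde\rho-k^2\partial_1\log\rho),\qquad j=2,3 .
\end{equation}
Both sides vanish. Indeed, if $k$ is constant, the left side is independent of $x^j$, so the right side is constant, and it is zero at $p$. If $k$ is not constant, subtract the two equations and use
$$
 \partial_1\log(\sigma_3/\sigma_2)=\det(a_1,a_1')\,\frac{\sigma_1}{\sigma_2\sigma_3}.
$$
We get $\det(\tilde a_1,\tilde a_1')=k^6\det(a_1,a_1')$ at $t_0$, so both determinants are zero. The normalization at $p$ then forces $a_1'(t_0)=\tilde a_1'(t_0)=0$. In either case, the transfer satisfies
\begin{equation}\label{kk}
 \begin{gathered}
 \tilde u=ku\ \text{ at both ends},\\
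 \partial_1\tilde u=k^3\partial_1u\ \text{ at $t_0$, and also at $t_1$ if $u(t_1)=0$}.
 \end{gathered}
\end{equation}

Let $C_\lambda$ be the radial solution with Cauchy data $(1,0)$ at $t_0$. Fix one of the values $z$ of $C_\lambda(t_1)$, $\lambda\in J$, and let $E$ be the sum of the $\mathcal Y_\lambda$ with $C_\lambda(t_1)=z$. It is finite-dimensional, since $C_\lambda(t_1)\to\infty$ by Lemma \ref{Basis}(ii). Expanding solutions by means of (\ref{PK}), we find
\begin{align*}
 E&=\{u(t_0):\ Pu=0,\ \partial_1u(t_0)=0,\ u(t_1)=z\,u(t_0)\}\\
  &=\{\partial_1u(t_1):\ Pu=0,\ u(t_1)=0,\ \partial_1u(t_0)=z\,\partial_1u(t_1)\}.
\end{align*}
The second line uses the constancy of the Wronskian: if $U(t_1)=0$, then $U'(t_0)=C_\lambda(t_1)U'(t_1)$. Define $\tilde E$ with the same $z$. By (\ref{kk}), the two descriptions give $kE=\tilde E=k^3E$, so multiplication by $k^2$ preserves $E$.

Any continuous function $f$ with $fE\subset E$ is constant. Indeed, $\pi(f)Y=0$ for some nonzero polynomial $\pi$ and some product $Y\in E$, so $f$ takes finitely many values. Hence $k$ is constant and $\tilde E=E$.

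At $t_0$, the triples $(a_1,a_2,a_3)$ and $(k^{-4}\tilde a_1,\tilde a_2,\tilde a_3)$ satisfy the same linear relation (\ref{sigma}), so one matrix maps the first to the second. It is determined by its action on $a_1$ and either of $a_2,a_3$, and is therefore constant. By (I1) we may assume $\tilde a_j=a_j$ for $j=2,3$. Then $\tilde\K-\K$ is multiplication by the vector $b$ with $b\cdot a_j=\tilde\phi_j-\phi_j$. Its components preserve $E$, so $b$ is constant, and (I2) makes it zero.

Finally, the transfer of $UY$ is a constant multiple of $Y$ at each end. By Lemma \ref{Basis}(iii), some separated solution $\tilde UY$ for $\tilde G$ has these boundary values. It is therefore the transfer.
\end{proof}

\subsubsection*{Cylindrical boundaries}

We may now assume that $n_1n_2n_3=0$ everywhere and that $M$ is not a slab. Let $O_i\subset\partial M$ be the open set where the two components of $n$ other than $n_i$ are nonzero. On $O_i$, the field $\partial_i$ is tangent to $\partial M$, and $n$ is constant along its integral curves. These curves thus never leave $O_i$. In particular $O_1$ is empty, since $M$ is compact.

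Each component of $\partial M$ has a point where $n=\pm dx^1$. If $O_2$ is empty, then $n_3$ takes only the values $0,\pm1$, so $n_3\equiv0$. Likewise $n_2\equiv0$ if $O_3$ is empty. As $M$ is not a slab, we may assume $O_3\ne\emptyset$, the other case being symmetric.

\begin{lemma}\label{Cyl}
Either the metrics are matched, or a change of $x^3$ makes both $a_3$ and $\tilde a_3$ constant.
\end{lemma}

\begin{proof}
Parametrize a component of $O_3$ as $(s,\gamma(s),x^3)$, with $s$ in an open interval and $\gamma'\ne0$. Define $L>0$ and $\theta\in(0,\pi/2)$ by
\begin{equation}\label{angle}
 L\cos\theta=\frac{H_1}{H_3}=\sqrt{\frac{\sigma_3}{\sigma_1}},\qquad
 L\sin\theta=|\gamma'|\frac{H_2}{H_3}=|\gamma'|\sqrt{\frac{\sigma_3}{\sigma_2}} .
\end{equation}
Since $L=|\partial_s|/|\partial_3|$, we have $\tilde L=L$. With $e_i=\partial_i/H_i$, the unit vector along $\partial_s$ is $T=\cos\theta\,e_1\pm\sin\theta\,e_2$. For a diagonal metric, $\nabla_{\partial_3}e_1$ and $\nabla_{\partial_3}e_2$ are parallel to $\partial_3$. The second fundamental form thus takes the value $\pm\partial_3\theta$ on $(\partial_3,T)$, with a sign independent of the metric. Hence $\tilde\theta=\theta+\delta(s)$.

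For fixed $s$, the angle $\theta$ and the direction of $a_3$ determine each other, through the ratio $\sigma_1/\sigma_2$. So if $a_3$ has constant direction, then so has $\tilde a_3$. In that case we make $a_3$ constant by (I3). Then $\tilde L=L$ is independent of $x^3$, which forces $\tilde a_3$ to be constant too.

Suppose that the direction of $a_3$ varies, so that $\theta(s,\cdot)$ covers an interval for every $s$. Expand $\partial_sa_1$ and $\partial_sa_2$ in the basis $a_1,a_2$. This expresses $\partial_s\sigma_1$ and $\partial_s\sigma_2$ as combinations of $\sigma_1,\sigma_2$ with coefficients depending only on $s$. By (\ref{angle}), there are functions $p_i(s),q_i(s)$ such that
$$
 \partial_s\log(L\cos\theta)=p_1+q_1\cot^2\theta,\qquad \partial_s\log(L\sin\theta)=p_2+q_2\tan^2\theta .
$$
Consequently
$$
 \partial_s\log L=(p_1+q_1\cot^2\theta)\cos^2\theta+(p_2+q_2\tan^2\theta)\sin^2\theta .
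$$
The right side equals the analogous expression in $\tilde p_i,\tilde q_i$ and $\theta+\delta$. For fixed $s$, this is an identity between meromorphic functions of $\theta$. If $\delta(s)\ne0$, then $0<|\delta|<\pi/2$, so the two sides have no common pole and $q_i=\tilde q_i=0$. Since $1$, $\cos2\theta$ and $\cos(2\theta+2\delta)$ are linearly independent, also $p_1=p_2$. Thus $\partial_s\theta=0$ wherever $\delta\ne0$.

But $\theta$ does depend on $s$, because $n_1n_2$, and with it $\sin2\theta$, tends to zero at the ends of the interval. So $\delta=0$ on an open subinterval, and $\tilde G=G$ on the corresponding part $\Gamma$ of $O_3$. On $\Gamma$, by (\ref{sigma}), the matrix $B(s)$ sending $a_1,a_2$ to $\tilde a_1,\tilde a_2$ also sends $a_3(x^3)$ to $\tilde a_3(x^3)$ for every $x^3$. The values of $a_3$ span $\R^2$, so $B$ is constant. Hence $\tilde a_i=Ba_i$ near $\Gamma$. The metrics are conformal there, and Lemma \ref{Oblique}(ii) applies.
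\end{proof}

Assume from now on that $a_3$ and $\tilde a_3$ are constant. Then $G=\beta^4(h+(dx^3)^2)$, where $\beta=(\sigma_1\sigma_2)^{1/4}\rho$ and $h$ is a metric in $(x^1,x^2)$. In terms of $v=\beta u/\rho=(\sigma_1\sigma_2)^{1/4}u$, the equation $\sigma_3^{-1}Pu=0$ becomes
\begin{equation}\label{prod}
 (\Delta_h+q+D_3)v=0,\qquad q=q(x^1,x^2).
\end{equation}
As $\beta$ solves (\ref{prod}), the scalar curvature of $G$ is $\beta^{-4}(\mathrm{Scal}_h+8q+8\phi_3)$. The same holds for $\tilde G$.

On any open part of $\partial M$ where $n_3=0$, the two fundamental forms evaluated on $(\partial_3,\partial_3)$ give $\beta$ and its normal derivative. So $v$ and $\tilde v$ have the same Cauchy data there. Comparing scalar curvatures on $O_3$ shows that $\tilde\phi_3-\phi_3$ is constant, and we make it zero by (I2). Two cases remain.

\medskip\noindent\textit{The case $O_2\ne\emptyset$.} We show that the metrics are matched. By the same reasoning applied to $O_2$, we may assume that $a_2$, $\tilde a_2$ and $\tilde\phi_2-\phi_2$ are constant. Then (I1) and (I2) give the first line of (\ref{match}).

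Let $u=UVW$ be separated, so that $D_3W=\mu W$ with $\mu$ constant. The function $(D_3-\mu)\tilde v$ solves the equation (\ref{prod}) of $\tilde G$ and has zero Cauchy data on $O_3$, so it vanishes. Hence $Z=W\partial_3\tilde v-W'\tilde v$ satisfies $\partial_3Z=0$ and $(\Delta_{\tilde h}+\partial_3^2+\tilde q+\mu)Z=0$. Its Cauchy data on $O_3$ are zero, so $Z=0$. On a box, $\tilde u$ is thus $W$ times a function independent of $x^3$. By symmetry, it is also $V$ times a function independent of $x^2$. This proves (\ref{match}).

\medskip\noindent\textit{The product case $O_2=\emptyset$.} Here $n_3\equiv0$, so $M=\Sigma\times\T$ with $\Sigma$ a domain in an annulus. We prove Theorem \ref{Main} directly from the following result. It goes back to \cite{Sy,Na}. For domains with any number of boundary components, it is \cite[Theorem 1.2]{IUY} applied to the conductivity $f^2\sqrt{\det h}\,h^{-1}$.

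\begin{thm}\label{Plane}
Let $h,\tilde h$ be smooth metrics and $f,\tilde f$ smooth positive functions on a compact connected planar domain $\Sigma$ with smooth boundary. Suppose that $\operatorname{div}_h(f^2\nabla_h w)=0$ and the corresponding equation for $\tilde h,\tilde f$ have the same set of Cauchy data $(w,f^2\partial_\nu w\,ds)$. Then there is a diffeomorphism $\varphi$ of $\Sigma$, equal to the identity on $\partial\Sigma$, such that $\tilde f=f\circ\varphi$ and $\varphi^*h=\kappa\tilde h$ for a positive function $\kappa$.
\end{thm}

Let $W$ be a periodic eigenfunction of $D_3$, with eigenvalue $\mu$. If $(\Delta_h+q+\mu)f=0$, then $fW/\beta$ is harmonic. So $f$ vanishes in any subdomain on whose boundary it vanishes. The Dirichlet problem for $\Delta_h+q+\mu$ is thus uniquely solvable. Moreover, the solution $f$ with boundary value $1$ is nonnegative, and hence positive by Harnack's inequality. Define $\tilde f$ in the same way.

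Considering solutions of (\ref{prod}) with the factor $W$, we see that $\Delta_h+q+\mu$ and $\Delta_{\tilde h}+\tilde q+\mu$ have the same Cauchy data. After dividing their solutions by $f$ and $\tilde f$, we can apply Theorem \ref{Plane}. The equations for $f$ and $\tilde f=f\circ\varphi$ then give
$$
 \tilde q+\mu=\kappa\,(q\circ\varphi+\mu).
$$
A conformal map is determined by its boundary values, so $\varphi$ and $\kappa$ do not depend on $\mu$. Two different eigenvalues give $\kappa=1$ and $\tilde q=q\circ\varphi$. Extend $\varphi$ to $M$ by the identity in $x^3$. Then $\beta\circ\varphi$ and $\tilde\beta$ solve the same Dirichlet problem, so they are equal, and $\tilde G=\varphi^*G$.

\begin{rem}\label{Example}
The product case is a true exception. Let $(x,y)$ be the coordinates $(x^1,x^2)$ centred at an interior point, and let $\Sigma$ be the disc $x^2+y^2\le r^2$, with $r$ small. Put
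$$
 F=\sin(x+iy),\qquad \Psi=\sin x\,\cosh\sqrt{r^2-x^2}+i\sinh y\,\cos\sqrt{r^2-y^2}.
$$
These are smooth embeddings of $\Sigma$ in $\C$ which agree on $\partial\Sigma$. Hence $G=|dF|^2+(dx^3)^2$ and $\tilde G=|d\Psi|^2+(dx^3)^2$ have the same DN map on $\Sigma\times\T$. Both extend to conformally St\"ackel metrics on $\Omega$. For $G$, take $\rho=1$, $\phi_i=0$ and extend $a_1=(1,\cos^2x)$, $a_2=(-1,\sinh^2y)$, $a_3=(0,-1)$. The metric $\tilde G$ comes from the Euclidean one by (I3). Yet at $(r,0)$ we have $H_1=\cos r$ and $\tilde H_1=\cos r-r\sin r$. The isometry $F^{-1}\circ\Psi$ does not act on the variables separately.
\end{rem}

\subsection{From a box to the whole of $M$}

In the rest of the proof the metrics are matched.

\begin{lemma}\label{Spread}
Property (\ref{match}) holds on all of $M$, with $\tilde U$ a radial solution for $\tilde G$.
\end{lemma}

\begin{proof}
Lift the box to $[0,A]\times\R^2$, and let $M'$ be the component of the preimage of $M$ that contains it. Let $\Pi\subset\R^2$ be the projection of the interior of $M'$; it is open and connected. Continue $\tilde U,V,W$ from the box as solutions $\tilde U,\tilde V,\tilde W$ of the equations (\ref{ODE}) for $\tilde G$, and put $\tilde Y=\tilde V\tilde W$. By unique continuation, the transfer of $UY$ equals $\tilde U\tilde Y$ on $M'$.

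Take two radial solutions with Wronskian $w\ne0$, and let $\psi_1,\psi_2$ be the corresponding harmonic functions $UY/\rho$. The flux density of $\psi_1\nabla\psi_2-\psi_2\nabla\psi_1$ through the boundary is $n_1\sigma_1Y^2w$. It depends only on the Cauchy data, so
$$
 n_1\sigma_1Y^2w=n_1\tilde\sigma_1\tilde Y^2\tilde w\quad\text{on }\partial M' .
$$
By Sard's theorem, almost every point of $\Pi$ is the projection of a boundary point with $n_1\ne0$. Thus $\sigma_1Y^2w=\tilde\sigma_1\tilde Y^2\tilde w$ on $\Pi$, and evaluation over the box gives $\tilde w=w$. Therefore $|\tilde Y|=\kappa|Y|$, where $\kappa=(\sigma_1/\tilde\sigma_1)^{1/2}$ is independent of $Y$.

Consider a point of $\Pi$ where $V=0$ and $W\ne0$. Near it, along the $x^2$-line, $\tilde V$ is a nonzero constant times $\kappa V$, since the zero is simple. By (\ref{ODE}), both $V''$ and $\tilde V''$ vanish at the point. Hence $\partial_2\kappa=0$ there. Such points are dense by Lemma \ref{Net}, so $\partial_2\kappa\equiv0$. Likewise $\partial_3\kappa\equiv0$, and so $\kappa=1$.

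Now $|\tilde Y|=|Y|$, and (\ref{ODE}) gives $\lambda\cdot(\tilde a_j-a_j)=\tilde\phi_j-\phi_j$ on $\Pi$ for all $\lambda\in J$ and $j=2,3$. By (\ref{net}), $J$ is not contained in a line. So the angular data agree on $M'$, and then $\tilde Y=Y$ there.
\end{proof}

Write $x^1(M)=[t_0,t_1]$. Equality of the Dirichlet data gives
\begin{equation}\label{Dir}
 \tilde U(x^1)/\tilde\rho=U(x^1)/\rho
\end{equation}
at boundary points where $Y\ne0$. By continuity, it also holds wherever $n_1\ne0$, since $\partial M$ is locally a graph over $(x^2,x^3)$ there. We deduce that there are constants $c_0>0$, $c_1$, $c_2$, independent of the separated solution, such that
\begin{equation}\label{ends}
 \begin{gathered}
 U(t_1)=0\ \Longrightarrow\ \tilde U(t_1)=0,\\
 \tilde U(t_0)=c_0\,U(t_0),\qquad \tilde U'(t_0)=c_0\,\big(c_1U'(t_0)+c_2U(t_0)\big).
 \end{gathered}
\end{equation}
Only the last relation needs an argument. Take $p\in\partial M$ with $x^1(p)=t_0$. If $\partial M$ lies in $\{x^1=t_0\}$ near $p$, cancel $Y$ in the equality of the Neumann data. Otherwise, (\ref{Dir}) shows that $\tilde U$ is a fixed function times $U$ on an interval $[t_0,t_0+\e]$. That function is smooth near $t_0$, as one sees by taking $U(t_0)\ne0$, and we differentiate.

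\subsection{The radial equation}

We shall use the joint spectrum through the following lemma. Estimates of this kind are familiar in scattered data approximation; see Madych and Nelson \cite{MN}.

\begin{lemma}\label{Zeros}
Let $f$ be holomorphic on $\{|z_1|<2,\ |z_2|<2\}$, with $|f|\le1$. Suppose that each point of $[-\frac12,\frac12]^2$ is within distance $\e\le\frac1{20}$ of a real zero of $f$. Then $|f(0)|\le2\,(3/4)^N$, where $N=\lfloor1/(20\e)\rfloor$.
\end{lemma}

\begin{proof}
Let $p$ be the Taylor polynomial of $f$ of total degree $N$. Cauchy's estimates for $\zeta\mapsto f(\zeta x)$ give $|f-p|\le2^{-N}$, and hence $|p|\le2$, on $[-1,1]^2$. Put
$$
 g(x)=p(x)\,(1-x_1^2)^N(1-x_2^2)^N,
$$
and let $|g|$ attain its maximum $\|g\|$ over $[-1,1]^2$ at $x^*$. Note that $|f(0)|\le\|g\|$. If $x^*\notin[-\frac12,\frac12]^2$, then $\|g\|\le2(3/4)^N$. Otherwise, take a real zero $x$ of $f$ within $\e$ of $x^*$. On the segment joining them, Bernstein's inequality gives $|\partial_jg|\le3N\|g\|/\sqrt{1-(3/4)^2}\le5N\|g\|$. Thus
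$$
 \|g\|\le|g(x)|+10N\e\|g\|\le2^{-N}+\tfrac12\|g\|,
$$
and the bound follows again.
\end{proof}

\begin{thm}[Simon {\cite[Theorem 1.2]{Si}}]\label{BM}
For a smooth real potential $q$ on $[0,\ell]$, let $m_q(\tau)=U'(0)/U(0)$, where $U\not\equiv0$ solves $U''=(\tau^2+q)U$ and $U(\ell)=0$. Let $\tilde q$ be another such potential on $[0,\tilde\ell]$, and let $0<d<\min(\ell,\tilde\ell)$. If $m_q-m_{\tilde q}=O(e^{-2d\tau})$ as $\tau\to+\infty$, then $q=\tilde q$ on $[0,d]$.
\end{thm}

We also recall the elementary asymptotics $m_q(\tau)=-\tau+o(1)$.

Let $\omega$ be as in Lemma \ref{Net}. Applying (\ref{sigma}) with $(x^2,x^3)$ taken in the box, we see that $\omega\cdot a_1$ and $\omega\cdot\tilde a_1$ are positive. We apply (I3) to the two radial equations, with the respective variables
\begin{equation}\label{y}
 y=\int_{t_0}^{x^1}\sqrt{\omega\cdot a_1}\in[0,\ell],\qquad \tilde y=\int_{t_0}^{x^1}\sqrt{\omega\cdot\tilde a_1}\in[0,\tilde\ell],\qquad t_0\le x^1\le t_1 .
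\end{equation}
In this subsection, all radial quantities refer to these variables. Thus $\omega\cdot a_1=\omega\cdot\tilde a_1=1$, and (\ref{ends}) holds at the new endpoints with new constants.

\begin{prop}\label{Radial}
We have $\tilde\ell=\ell$, $\tilde a_1=a_1$ and $\tilde\phi_1=\phi_1$. Moreover, $\tilde U=c_0U$ for every separated solution.
\end{prop}

\begin{proof}
For $\lambda\in\C^2$, let $m(y,\lambda)=U'(y)/U(y)$, where $U$ is a nonzero radial solution vanishing at $\ell$. Define $\tilde m$ likewise. Fix $y<\min(\ell,\tilde\ell)$, and suppose that
\begin{equation}\label{mm}
 \tilde m(y,\lambda)-c_1m(y,\lambda)-c_2=0
\end{equation}
for all $\lambda\in J$ at which both functions are defined. By (\ref{ends}), this holds for $y=0$.

Fix $\eta\in\R^2$ and put $\lambda=\tau^2(\omega+\delta z)+\eta$, with $|z_1|,|z_2|<2$. For a small fixed $\delta>0$ and large $\tau$, the coefficient $Q=\lambda\cdot a_1-\phi_1$ of the equation $U''=QU$ satisfies $\operatorname{Re}Q>0$ and $|Q|\le2\tau^2$. Then $|U|^2$ is convex and vanishes at $\ell$, so $|U|\le|U(y)|\ne0$ on $[y,\ell]$. Taylor's formula
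$$
 0=U(y)+(\ell-y)U'(y)+\int_y^\ell(\ell-s)\,Q(s)U(s)\,ds
$$
shows that $m=O(\tau^2)$. The same holds for $\tilde m$.

The left side of (\ref{mm}) is thus holomorphic in $z$ and of size $O(\tau^2)$. By (\ref{net}), it has a real zero within $O(1/\tau)$ of each point of $[-\frac12,\frac12]^2$. By Lemma \ref{Zeros}, its value at $\lambda=\tau^2\omega+\eta$ decays exponentially in $\tau$. For this $\lambda$, the radial equation is
$$
 U''=(\tau^2+\eta\cdot a_1-\phi_1)U .
$$
The asymptotics of $m$ and $\tilde m$ force $c_1=1$ and $c_2=0$. Theorem \ref{BM} then gives $\eta\cdot a_1-\phi_1=\eta\cdot\tilde a_1-\tilde\phi_1$ on an interval $[y,y+d]$. Using three affinely independent values of $\eta$, we obtain $a_1=\tilde a_1$ and $\phi_1=\tilde\phi_1$ on such an interval.

Let $[0,y^*]$ be the largest initial interval on which the coefficients agree. By (\ref{ends}), $\tilde U=c_0U$ on it for every separated solution. If $y^*<\min(\ell,\tilde\ell)$, then (\ref{mm}) holds at $y^*$ and the interval can be enlarged. So $y^*=\min(\ell,\tilde\ell)$. Finally, take $\lambda\in J$ with $\lambda=\tau^2\omega+O(\tau)$ and $\tau$ large, and take $U\not\equiv0$ vanishing at $\ell$. By convexity, $\ell$ is the only zero of $U$, and $\tilde\ell$ is the only zero of $\tilde U$. Both functions vanish at $y^*$, so $\ell=\tilde\ell$.
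\end{proof}

\subsection{The diffeomorphism and the conformal factor}

We return to the variable $x^1$. With the notation (\ref{y}), put
$$
 \chi=y^{-1}\circ\tilde y,\qquad \varphi(x)=(\chi(x^1),x^2,x^3).
$$
By Proposition \ref{Radial}, $\chi$ is an increasing diffeomorphism of $[t_0,t_1]$, and $\tilde U$ has the same zeros as $U\circ\chi$.

Let $p\in\partial M$ and $t=x^1(p)$. By Lemma \ref{Basis}(i), there is a nonzero separated solution with $Y(p)\ne0$ and $U(t)=0$. By (\ref{Dir}), $\tilde U(t)=0$, so $U(\chi(t))=0$. Lemma \ref{Basis}(iii) gives $\chi(t)=t$. Thus $\varphi$ fixes $\partial M$ pointwise. It follows that $\chi$ preserves each component of $[t_0,t_1]\setminus x^1(\partial M)$. Over such an interval, $M$ contains the whole torus. Hence $\varphi(M)=M$.

By Lemma \ref{Spread} and Proposition \ref{Radial}, the metrics $\varphi^*G$ and $\tilde G$ have the same data $a_i,\phi_i$ on $M$. So $\varphi^*G=(\hat\rho/\tilde\rho)^4\tilde G$, where $\hat\rho>0$ and $\tilde P\hat\rho=0$. By (\ref{Lap}), the function $\hat\rho/\tilde\rho$ is $\tilde G$-harmonic. It equals $1$ on $\partial M$, because the induced metrics agree. It is therefore identically $1$, and Theorem \ref{Main} is proved. \qed

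\section{Some perspectives}

\noindent\textbf{1.} In the product case, $h$ and $\tilde h$ are Liouville metrics, a fact that we did not use. One may ask whether it leads to a short argument avoiding Theorem \ref{Plane}. By Remark \ref{Example}, such an argument has to allow for two different separable coordinate systems on the same surface.

\medskip\noindent\textbf{2.} We expect Lemmas \ref{Net} and \ref{Zeros} to extend to any number of separation constants. For arbitrary domains in higher dimensions, the main task would then be to treat boundaries tangent to several coordinate directions.

\begin{thebibliography}{99}

\bibitem{Ber} B. Berndtsson, \emph{Zeros of analytic functions of several variables}, Ark. Mat. 16 (1978), 251--262.

\bibitem{Cal} A. P. Calder\'on, \emph{On an inverse boundary value problem}, Seminar on Numerical Analysis and its Applications to Continuum Physics, Soc. Brasil. Mat., Rio de Janeiro, 1980, 65--73.

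\bibitem{CFKU} C. I. C\^arstea, A. Feizmohammadi, K. Krupchyk, G. Uhlmann, \emph{The anisotropic Calder\'on problem and its linearizations from local boundary measurements}, arXiv:2612.32591.

\bibitem{CR} C. Chanu, G. Rastelli, \emph{Fixed energy $R$-separation for Schr\"odinger equation}, Int. J. Geom. Methods Mod. Phys. 3 (2006), 489--508.

\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Spectre conjoint d'op\'erateurs pseudo-diff\'erentiels qui commutent, I}, Duke Math. J. 46 (1979), 169--182.

\bibitem{DKN} T. Daud\'e, N. Kamran, F. Nicoleau, \emph{The anisotropic Calder\'on problem on $3$-dimensional conformally St\"ackel manifolds}, J. Spectr. Theory 11 (2021). Our comments refer to the version arXiv:1909.01669.

\bibitem{DKSU} D. Dos Santos Ferreira, C. E. Kenig, M. Salo, G. Uhlmann, \emph{Limiting Carleman weights and anisotropic inverse problems}, Invent. Math. 178 (2009), 119--171.

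\bibitem{Go} D. Gobin, \emph{Inverse scattering at fixed energy on three-dimensional asymptotically hyperbolic St\"ackel manifolds}, Publ. Res. Inst. Math. Sci. 54 (2018), 245--316.

\bibitem{IUY} O. Yu. Imanuvilov, G. Uhlmann, M. Yamamoto, \emph{Partial Cauchy data for general second order elliptic operators in two dimensions}, Publ. Res. Inst. Math. Sci. 48 (2012), 971--1055. Numbering as in arXiv:1010.5791.

\bibitem{LU} M. Lassas, G. Uhlmann, \emph{On determining a Riemannian manifold from the Dirichlet-to-Neumann map}, Ann. Sci. \'Ecole Norm. Sup. 34 (2001), 771--787.

\bibitem{LeU} J. M. Lee, G. Uhlmann, \emph{Determining anisotropic real-analytic conductivities by boundary measurements}, Comm. Pure Appl. Math. 42 (1989), 1097--1112.

\bibitem{MN} W. R. Madych, S. A. Nelson, \emph{Bounds on multivariate polynomials and exponential error estimates for multiquadric interpolation}, J. Approx. Theory 70 (1992), 94--114.

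\bibitem{Na} A. Nachman, \emph{Global uniqueness for a two-dimensional inverse boundary value problem}, Ann. of Math. 143 (1996), 71--96.

\bibitem{OAI} OpenAI, \emph{Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch}, preprint, September 2026, github.com/openai/math.

\bibitem{Si} B. Simon, \emph{A new approach to inverse spectral theory, I. Fundamental formalism}, Ann. of Math. 150 (1999), 1029--1057.

\bibitem{Sy} J. Sylvester, \emph{An anisotropic inverse boundary value problem}, Comm. Pure Appl. Math. 43 (1990), 201--232.

\bibitem{Vo} H. Volkmer, \emph{Multiparameter Eigenvalue Problems and Expansion Theorems}, Lecture Notes in Math. 1356, Springer, 1988.

\end{thebibliography}

\end{document}
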